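\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ic}{\mathcal I}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Hn}{\mathbb H^n}

\begin{document}

\title[A short proof of a hyperbolic Alexandrov-Fenchel inequality]
{A short proof of the Alexandrov-Fenchel-type inequality of de Lima and
Gir\~ao in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp lower bound, due to de Lima and Gir\~ao,
for the weighted total mean curvature of a star-shaped, strictly mean convex
hypersurface in hyperbolic $n$-space, $n\geq 3$, together with its equality
case. The only substantial inputs are the long-time existence of the inverse
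mean curvature flow and the Euclidean isoperimetric inequality. No use is made
of the Heintze-Karcher, Brendle-Hung-Wang or Beckner inequalities, or of the
asymptotic shape of the flow. The hyperbolic inequalities of Brendle-Hung-Wang
and Scheuer-Xia are recovered along the way, and the method also applies to
locally hyperbolic ambient spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Among convex hypersurfaces $\Sigma\subset\mathbb R^n$ of a given area $A$,
round spheres have the least total mean curvature:
\begin{equation}\label{euclid}
\int_\Sigma H\,d\Sigma\geq (n-1)\,\omega
\left(\frac{A}{\omega}\right)^{\frac{n-2}{n-1}}.
\end{equation}
Here $H$ is the sum of the principal curvatures and $\omega$ is the area of the
unit sphere $\mathbb S^{n-1}$. This is one of the classical Alexandrov-Fenchel
inequalities. Guan and Li \cite{GL} showed, by means of the inverse mean
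curvature flow, that it survives when $\Sigma$ is only star-shaped and mean
convex.

To state its hyperbolic counterpart, fix an origin in $\Hn$, let $r$ be the
distance to it and put $\rho=\cosh r$. All hypersurfaces below are smooth,
closed and embedded, and $H$ is computed with the sign that makes it positive
on geodesic spheres. We call $\Sigma$ \emph{star-shaped} when it is a smooth
radial graph over a geodesic sphere about the origin, and \emph{strictly mean
convex} when $H>0$.

\begin{theorem}[de Lima-Gir\~ao \cite{dLG}]\label{main}
Let $n\geq3$. Every star-shaped, strictly mean convex hypersurface
$\Sigma\subset\Hn$ of area $A$ satisfies
\begin{equation}\label{afh}
\int_\Sigma\rho H\,d\Sigma\geq (n-1)\,\omega
\left(\left(\frac{A}{\omega}\right)^{\frac{n-2}{n-1}}
+\left(\frac{A}{\omega}\right)^{\frac{n}{n-1}}\right).
\end{equation}
Equality occurs exactly for the geodesic spheres centered at the origin.
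\end{theorem}

The interest of (\ref{afh}) comes from General Relativity. Consider a balanced
asymptotically hyperbolic graph in $\mathbb H^{n+1}$, with scalar curvature at
least $-n(n-1)$, which meets a horizontal copy of $\Hn$ orthogonally along a
horizon $\Sigma$. Its mass is at least
$\frac{1}{2(n-1)\omega}\int_\Sigma\rho H\,d\Sigma$, so (\ref{afh}) yields the
optimal Penrose inequality for such graphs when $\Sigma$ is as in the theorem.
We refer to \cite{DGS} and \cite{dLG} for this deduction and the accompanying
rigidity, which we leave as they are.

The proof of Theorem \ref{main} in \cite{dLG} follows two quantities along the
inverse mean curvature flow, using Brendle's Heintze-Karcher inequality
\cite{B} to control their derivatives. It then splits into three cases. Two
are settled by the Minkowski-type inequality of Brendle, Hung and Wang
\cite{BHW}, itself proved by a flow argument. The third needs a second order
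expansion of the evolving hypersurfaces at infinity and Beckner's sharp Sobolev
inequality \cite{Be}. This last step is delicate because the flow need not
become round \cite{HW}. Harvie's extension to outer-minimizing domains for
$n\leq7$ \cite{Ha} builds on the same scheme. The other approaches to weighted
inequalities of this kind that we know of, through constrained flows
\cite{HLW}, mixed volumes \cite{X} or Reilly formulas \cite{BH}, either impose
horospherical or static convexity or, as in \cite{SX}, lead to different lower
bounds.

Our purpose is to give a proof which needs none of these tools, apart from the
existence of the flow. We attach three radii to $\Sigma$. From now on $m=n-1$,
$\Omega$ is the region bounded by $\Sigma$, and
\[
\Ic=\int_\Sigma\rho H\,d\Sigma,\qquad
\Jc=n\int_\Omega\rho\,d\Omega,\qquad
\Phi(s)=m\omega\left(s^{m-1}+s^{m+1}\right).
\]
As $m\geq2$, the function $\Phi$ is an increasing diffeomorphism of
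$(0,\infty)$, and we may define $\alpha,\sigma,\tau>0$ by
\begin{equation}\label{radii}
A=\omega\alpha^m,\qquad \Jc=\omega\sigma^n,\qquad \Ic=\Phi(\tau).
\end{equation}
All three equal $\sinh r$ on the centered sphere of radius $r$, and
(\ref{afh}) says that $\tau\geq\alpha$. The proof has three steps.
\begin{enumerate}
\item One has $\tau\geq\sigma$. Otherwise a linear differential inequality
would make the positive quantity $\Ic/\Phi(\sigma)$ vanish in finite time along
the flow.
\item It follows at once that $\tau/\alpha$ never increases along the flow.
\item A leading order estimate of the enclosed volume shows that the limit of
$\tau/\alpha$ is at least $1$.
\end{enumerate}

Several ingredients are known, although we prove them here. The inequality
$\tau\geq\sigma$ is due to Scheuer and Xia \cite{SX}, who obtained it from the
convergence theory of a different, locally constrained flow. The weighted
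isoperimetric inequality (\ref{iso}), and the idea of proving it by projecting
to $\mathbb R^n$, are due to Li and Xu \cite{LX}; the horospherically convex
case is in \cite{SX}. The evolution formulas of Proposition \ref{evol} are
standard and go back, in this setting, to \cite{BHW} and \cite{dLG}. Comparing
volume with area along the flow is familiar from work on Huisken's
isoperimetric mass \cite{BFM}, and passing from a volume bound to an area bound
has a Euclidean precedent in work of Gir\~ao and Rodrigues, described in
\cite{W}. What we believe to be new is the proof of step (1), the monotonicity
of $\tau/\alpha$, and the resulting absence of any fine analysis at infinity.

Section \ref{static} contains two consequences of the Euclidean picture of
$\Hn$. Steps (1) and (2) are carried out in Section \ref{flow}, and step (3)
and the equality case in Section \ref{proof}. Appendix \ref{loc}, on which the
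main proof does not depend, treats the locally hyperbolic version of the
theorem.

\section{The weighted volume and its Euclidean interpretation}\label{static}

Let $g$ and $D$ be the metric and the connection of $\Hn$. On $\Sigma$ we write
$\nabla$ and $\Delta$ for the intrinsic gradient and Laplacian, $\nu$ for the
outward unit normal, $a=D\nu$ for the shape operator and
$p=\langle D\rho,\nu\rangle$ for the support function. The identities
$D^2\rho=\rho g$ and $|D\rho|^2=\rho^2-1$ give
\begin{equation}\label{basic}
\Delta\rho=m\rho-Hp,\qquad 1+|\nabla\rho|^2=\rho^2-p^2,\qquad
\int_\Sigma p\,d\Sigma=\Jc,
\end{equation}
the last one by the divergence theorem.

\begin{proposition}\label{proj}
Let $\Omega\subset\Hn$ be a bounded domain with smooth boundary $\Sigma$ and
volume $V$. Then
\begin{equation}\label{iso}
\left(\int_\Sigma\rho\,d\Sigma\right)^2\geq\omega^2\sigma^{2m}(1+\sigma^2)
\end{equation}
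and
\begin{equation}\label{vol}
mV\leq\omega\sigma^m.
\end{equation}
\end{proposition}

\begin{proof}
Parametrize the hyperboloid model by $x\mapsto(\sqrt{1+|x|^2},x)$,
$x\in\mathbb R^n$, so that $\rho=\sqrt{1+|x|^2}$ and the Euclidean metric is
$|dx|^2=g+d\rho^2$. The Euclidean volume element is therefore
$\sqrt{1+|D\rho|^2}\,d\Omega=\rho\,d\Omega$, and the Euclidean area element of
$\Sigma$ is $\sqrt{1+|\nabla\rho|^2}\,d\Sigma=\sqrt{\rho^2-p^2}\,d\Sigma$. In
particular, $\Omega$ has the same Euclidean volume $\Jc/n$ as the ball
$B=\{|x|<\sigma\}$, and the Euclidean isoperimetric inequality reads
\[
\int_\Sigma\sqrt{\rho^2-p^2}\,d\Sigma\geq\omega\sigma^m.
\]
The $\mathbb R^2$-valued function $(\sqrt{\rho^2-p^2},p)$ has length $\rho$.
Hence, by the triangle inequality,
\[
\left(\int_\Sigma\rho\,d\Sigma\right)^2\geq
\left(\int_\Sigma\sqrt{\rho^2-p^2}\,d\Sigma\right)^2
+\left(\int_\Sigma p\,d\Sigma\right)^2
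\geq\omega^2\sigma^{2m}+\omega^2\sigma^{2m+2},
\]
which is (\ref{iso}). Next, $\Omega\setminus B$ and $B\setminus\Omega$ have
equal Euclidean volumes, while $1/|x|$ is at most $1/\sigma$ on the first set
and at least $1/\sigma$ on the second. Thus
\[
V=\int_\Omega\frac{dx}{\rho}\leq\int_\Omega\frac{dx}{|x|}
\leq\int_B\frac{dx}{|x|}=\frac{\omega\sigma^m}{m}.\qedhere
\]
\end{proof}

\section{The inverse mean curvature flow}\label{flow}

We quote one fact about the flow, from Gerhardt
\cite[Theorem 1.1 and Sections 3--4]{G}. None of the asymptotic statements in
that paper is needed.

\begin{proposition}[Gerhardt]\label{exist}
If $\Sigma\subset\Hn$ is star-shaped and strictly mean convex, then the
equation $\partial X/\partial t=\nu/H$ has a smooth solution $\Sigma_t$,
$0\leq t<\infty$, with $\Sigma_0=\Sigma$, and each $\Sigma_t$ is star-shaped
and strictly mean convex.
\end{proposition}

In the rest of this section and in the next one, all quantities refer to
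$\Sigma_t$, and a dot stands for $d/dt$.

\begin{proposition}\label{evol}
Along the flow,
\begin{equation}\label{first}
\dot A=A,\qquad \dot V=\int_{\Sigma_t}\frac{1}{H}\,d\Sigma,\qquad
\dot\Jc=n\int_{\Sigma_t}\frac{\rho}{H}\,d\Sigma,
\end{equation}
and
\begin{equation}\label{dI}
\dot\Ic\leq\frac{m-1}{m}\,\Ic+2\Jc,
\end{equation}
with equality only when $\Sigma_t$ is totally umbilical. Moreover, there is a
constant $C>0$ such that
\begin{equation}\label{Hbound}
H^2\leq m^2+Ce^{-2t/m}.
\end{equation}
\end{proposition}

\begin{proof}
The usual variation formulas, for normal speed $1/H$ and ambient Ricci
curvature $-m$, give (\ref{first}) as well as
\[
\frac{\partial}{\partial t}d\Sigma=d\Sigma,\qquad
\frac{\partial\rho}{\partial t}=\frac pH,\qquad
\frac{\partial H}{\partial t}=-\Delta\frac1H-\frac{|a|^2-m}{H}.
\]
Integrating by parts and inserting $\Delta\rho=m\rho-Hp$, we find
\[
\dot\Ic=\int_{\Sigma_t}\left(\rho H+p-\frac{\Delta\rho}{H}
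-\rho\,\frac{|a|^2-m}{H}\right)d\Sigma
=\int_{\Sigma_t}\rho\left(H-\frac{|a|^2}{H}\right)d\Sigma+2\Jc.
\]
Since $|a|^2\geq H^2/m$, with equality only at umbilical points, this proves
(\ref{dI}) and its equality case. Finally, at a spatial maximum of $H$ we have
$\Delta(1/H)\geq0$, and hence
$\partial_t(H^2-m^2)\leq-\frac2m(H^2-m^2)$. The maximum principle then gives
(\ref{Hbound}) with $C=\max_{\Sigma_0}H^2$.
\end{proof}

Centered spheres turn (\ref{dI}) into an equality. In terms of $\Phi$, this is
the elementary identity
\begin{equation}\label{Phi}
\frac sm\,\Phi'(s)=\frac{m-1}{m}\,\Phi(s)+2\omega s^n,
\end{equation}
which we apply twice, first with $s=\sigma$ and then with $s=\tau$.

\begin{proposition}\label{key}
We have $\sigma\leq\tau$ for all $t\geq0$.
\end{proposition}

\begin{proof}
We must show that the positive function $y=\Ic/\Phi(\sigma)$ is at least $1$.
By (\ref{first}), the Cauchy-Schwarz inequality and (\ref{iso}),
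\[
\omega\sigma^m\dot\sigma=\int_{\Sigma_t}\frac{\rho}{H}\,d\Sigma
\geq\frac1\Ic\left(\int_{\Sigma_t}\rho\,d\Sigma\right)^2
\geq\frac{\omega^2\sigma^{2m}(1+\sigma^2)}{\Ic},
\]
that is, $y\dot\sigma\geq\sigma/m$. Multiplying by $\Phi'(\sigma)$ and using
(\ref{Phi}), we get
\[
y\,\frac{d}{dt}\Phi(\sigma)\geq\frac{m-1}{m}\,\Phi(\sigma)+2\Jc.
\]
When this is subtracted from (\ref{dI}) the terms $2\Jc$ cancel, leaving
\[
\Phi(\sigma)\,\dot y=\dot\Ic-y\,\frac{d}{dt}\Phi(\sigma)
\leq\frac{m-1}{m}\left(\Ic-\Phi(\sigma)\right).
\]
Thus $\dot y\leq\frac{m-1}{m}(y-1)$, and for $t\geq t_0\geq0$ we obtain
\[
1>1-y(t)\geq\left(1-y(t_0)\right)e^{\frac{m-1}{m}(t-t_0)}.
\]
The flow exists for all time and $m>1$, so letting $t\to\infty$ forces
$y(t_0)\geq1$.
\end{proof}

\begin{proposition}\label{mono}
The quotient $\tau/\alpha$ is nonincreasing. If its derivative vanishes at
time $t$, then $\Sigma_t$ is totally umbilical and $\sigma(t)=\tau(t)$.
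\end{proposition}

\begin{proof}
By (\ref{dI}), Proposition \ref{key} and (\ref{Phi}),
\[
\Phi'(\tau)\,\dot\tau=\dot\Ic
\leq\frac{m-1}{m}\,\Phi(\tau)+2\omega\sigma^n
\leq\frac{m-1}{m}\,\Phi(\tau)+2\omega\tau^n
=\frac\tau m\,\Phi'(\tau).
\]
So $\dot\tau\leq\tau/m$, whereas $\dot\alpha=\alpha/m$ by (\ref{first}). If the
derivative of $\tau/\alpha$ vanishes, both inequalities above are equalities.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{proof}

Let $\Sigma$ evolve as in Proposition \ref{exist}. We estimate the enclosed
volume from both sides. By (\ref{vol}) and Propositions \ref{key} and
\ref{mono},
\[
mV(t)\leq\omega\sigma(t)^m\leq\omega\tau(t)^m\leq\omega\tau(0)^me^t.
\]
By (\ref{first}) and (\ref{Hbound}),
\[
m\dot V(t)\geq\frac{mA(0)e^t}{\sqrt{m^2+Ce^{-2t/m}}}
=(1-o(1))\,\omega\alpha(0)^me^t,
\]
which integrates to $mV(t)\geq(1-o(1))\,\omega\alpha(0)^me^t$ as $t\to\infty$.
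Comparing the two estimates, we conclude that $\tau(0)\geq\alpha(0)$. This is
(\ref{afh}).

Suppose now that $\tau(0)=\alpha(0)$. The inequality just proved applies to
every $\Sigma_t$, so the nonincreasing function $\tau/\alpha$ is identically
$1$. By Proposition \ref{mono}, the closed hypersurface $\Sigma$ is totally
umbilical, and hence a geodesic sphere.

It remains to evaluate $\Ic$ on an arbitrary geodesic sphere, say of center $q$
and radius $R$. In the hyperboloid model its points are
$(\cosh R)q+(\sinh R)\theta$, where $\theta$ runs over the unit vectors of
$T_q\Hn$. As $\rho$ is the restriction of a linear function, its mean value on
the sphere is $\rho(q)\cosh R$. Since $H=m\coth R$ and $\alpha=\sinh R$,
\[
\Ic=m\omega\,\rho(q)\cosh^2R\,\sinh^{m-1}R=\rho(q)\,\Phi(\alpha).
\]
Equality in (\ref{afh}) therefore holds if and only if $\rho(q)=1$, that is,
$q$ is the origin. Theorem \ref{main} is proved.\qed

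\begin{remark}
We have shown that $\Ic\geq\Phi(\max\{\alpha,\sigma\})$. It follows that
\[
\int_\Sigma\rho H\,d\Sigma-n(n-1)\int_\Omega\rho\,d\Omega
=\Ic-m\omega\sigma^n\geq m\omega\max\{\alpha,\sigma\}^{m-1}.
\]
With $\alpha$ on the right this is the inequality of Brendle, Hung and Wang
\cite{BHW} in $\Hn$, and with $\sigma$ it is that of Scheuer and Xia \cite{SX}.
\end{remark}

\begin{remark}
Star-shapedness entered only through Proposition \ref{exist}. The theorem thus
remains true if $\Sigma$ is star-shaped about a point other than the origin
used to define $\rho$.
\end{remark}

\appendix

\section{The locally hyperbolic case}\label{loc}

Let $\epsilon\in\{0,-1\}$ and let $(N^m,h)$ be a closed connected manifold of
constant curvature $\epsilon$ and volume $\vartheta$. Put
$I_\epsilon=(|\epsilon|,\infty)$ and give $P_\epsilon=I_\epsilon\times N$ the
metric
\[
g=\frac{d\phi^2}{\rho^2}+\phi^2h,\qquad \rho=\sqrt{\phi^2+\epsilon},\qquad
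\phi\in I_\epsilon.
\]
This metric has curvature $-1$, and $D^2\rho=\rho g$, $|D\rho|=\phi$. The
function
\[
\Phi_\epsilon(s)=m\vartheta\left(s^{m+1}+\epsilon s^{m-1}\right)
\]
is an increasing diffeomorphism from $I_\epsilon$ onto $(0,\infty)$, and it
satisfies (\ref{Phi}) with $\vartheta$ in place of $\omega$. We orient graphs
over $N$ by the normal pointing toward $\phi=\infty$. As in \cite{dLG}, we take
as known the analogue of Proposition \ref{exist}: a graph with $H>0$ evolves
smoothly, for all time, through graphs with $H>0$; see also \cite{GWWX}. Our
argument then recovers the remaining Alexandrov-Fenchel-type inequality of
\cite{dLG}.

\begin{theorem}
If $\Sigma\subset P_\epsilon$ is a graph over $N$ with $H>0$ and area
$A=\vartheta\alpha^m$, then
$\int_\Sigma\rho H\,d\Sigma\geq\Phi_\epsilon(\alpha)$. Equality occurs exactly
for the slices $\{\phi=\mathrm{const}\}$.
\end{theorem}

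\begin{proof}
On a graph we have $0<p\leq\phi$ and $p\,d\Sigma=\phi^n\,dN$, so that
$d\Sigma\geq\phi^m\,dN$. Set $\Jc=\int_\Sigma p\,d\Sigma=\int_N\phi^n\,dN$ and
define $\sigma,\tau\in I_\epsilon$ by $\Jc=\vartheta\sigma^n$ and
$\Ic=\Phi_\epsilon(\tau)$. Note that $\alpha\in I_\epsilon$ as well.

Here the inequality $\sigma\leq\tau$ requires no flow. Both $\rho$ and
$\rho/\phi$ are nondecreasing functions of $\phi$, because $\epsilon\leq0$.
Using $Hp=m\rho-\Delta\rho$, an integration by parts and H\"older's inequality,
we obtain
\begin{align*}
\Ic\geq\int_\Sigma\frac\rho\phi\,Hp\,d\Sigma
&=\int_\Sigma\left(\frac{m\rho^2}{\phi}
+\Big\langle\nabla\frac\rho\phi,\nabla\rho\Big\rangle\right)d\Sigma\\
&\geq m\int_N\left(\phi^{m+1}+\epsilon\phi^{m-1}\right)dN
\geq\Phi_\epsilon(\sigma).
\end{align*}
Equality forces $p\equiv\phi$, which means that $\Sigma$ is a slice, and slices
do satisfy $\alpha=\sigma=\tau$.

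Let $V$ be the volume of the part of $P_\epsilon$ below the graph. The formulas
for $\dot A$ and $\dot V$, the estimates (\ref{dI}) and (\ref{Hbound}), and
hence Proposition \ref{mono}, hold with the same proofs. As a substitute for
(\ref{vol}), for each $\delta>0$ there is a constant $C_\delta$, independent of
the graph, such that
\[
mV=m\int_N\int_{|\epsilon|}^{\phi}\frac{s^m\,ds}{\sqrt{s^2+\epsilon}}\,dN
\leq(1+\delta)\int_N\phi^m\,dN+C_\delta
\leq(1+\delta)\,\vartheta\sigma^m+C_\delta.
\]
The volume comparison in Section \ref{proof} now gives
$\alpha(0)^m\leq(1+\delta)\tau(0)^m$ for every $\delta>0$, which proves the
inequality. In case of equality $\tau/\alpha$ is constant along the flow, so
$\sigma(0)=\tau(0)$ by Proposition \ref{mono}, and $\Sigma$ is a slice.
\end{proof}

\end{document}
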